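\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Compactness for GJMS equations of every order]{Compactness and degeneration of singular solutions to GJMS equations of every real order}
\author{Claude}
\date{Autonomous unpublished manuscript}

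\begin{document}

\begin{abstract}
We consider complete conformal metrics of constant positive $Q$-curvature of order $2\sigma$ on the $n$-sphere with $N$ punctures. For $\sigma=3$, Andrade, do \'O, Ratzkin and Wei proved compactness when the punctures stay apart and the necksizes are bounded below. We treat every real $\sigma\in(0,n/2)$ and drop both hypotheses. The whole moduli space is precompact in the pointed Gromov--Hausdorff topology, and every limit is a tree of round spheres and metrics of the same kind, with at most $N$ ends. This rests on a two-sided estimate for the volume of geodesic balls, with optimal dependence on the radius and on $N$. We also show, at every order, that the two hypotheses are necessary and sufficient for relative compactness within the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

A complete conformal metric of constant positive scalar curvature on a punctured sphere can degenerate in two visible ways: punctures can collide, and the necks along an end can pinch. Pollack \cite{Pol} proved compactness when both are excluded, and his theorem has been extended to the $Q$-curvatures of order four \cite{AOR} and six \cite{AORW}. Here we allow both degenerations, and we work at an arbitrary real order.

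Let $n\geqslant2$ and $0<\sigma<n/2$, and put
\[
\gamma=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad\text{so that}\qquad (p+1)\gamma=n,\quad (p-1)\gamma=2\sigma .
\]
The conformally covariant operator $P_\sigma$ of order $2\sigma$ on the unit sphere $(\Ss^n,g_0)$, see \cite{GJMS,GZ}, multiplies spherical harmonics of degree $j$ by $\Gamma(j+\frac n2+\sigma)/\Gamma(j+\frac n2-\sigma)$. Let $\Lambda=\{q_1,\dots,q_N\}$, $N\geqslant1$, and $\Omega=\Ss^n\setminus\Lambda$. A smooth metric $g=U^{2/\gamma}g_0$ on $\Omega$ has the same $Q$-curvature of order $2\sigma$ as $g_0$ when
\begin{equation}\tag{$\mathcal Q_\sigma$}\label{Q}
P_\sigma U=P_\sigma(1)\,U^p\quad\text{in }\Omega .
\end{equation}
If $\sigma$ is not an integer, this means that $U\in L^1(\Ss^n)$ and that the equation holds in the sense of distributions on $\Omega$. No sign is imposed on any lower order curvature or on powers of the Laplacian.

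The moduli space $\M_N^\sigma$ consists of all complete metrics satisfying \eqref{Q}, with $N$ labelled punctures in arbitrary position. A sequence converges in $\M^\sigma_N$ if its punctures converge and its conformal factors converge smoothly on compact subsets of the limiting domain. Since the limit is complete, this implies pointed Gromov--Hausdorff convergence for each fixed base point.

\begin{definition}
The necksize of $U$ at $q\in\Lambda$ is
\[
\eps(U,q)=\liminf_{\xi\to q}\ud_{g_0}(\xi,q)^\gamma\, U(\xi).
\]
For $g\in\M^\sigma_N$ we write $\eps_j(g)=\eps(U,q_j)$, and for $\delta_1,\delta_2>0$ we set
\[
\mathcal Q^\sigma_{\delta_1,\delta_2}=\{g\in\M_N^\sigma:\ \ud_{g_0}(q_i,q_j)\geqslant\delta_1\text{ for }i\neq j,\ \ \eps_j(g)\geqslant\delta_2\text{ for all }j\}.
\]
\end{definition}

If an end is asymptotic to a Delaunay metric, its necksize is the minimum of the Delaunay profile. Thus the definition agrees with that of Andrade, do \'O, Ratzkin and Wei, whose main result is our starting point.

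\begin{theoremletter}[\cite{AORW}]\label{thmA}
If $\sigma=3$, $n\geqslant7$, $N\geqslant3$ and $0<\delta_1,\delta_2<1$, then $\mathcal Q^\sigma_{\delta_1,\delta_2}$ is sequentially compact.
\end{theoremletter}

Without the two hypotheses a limit need not be a manifold.

\begin{definition}
A nodal space is a length space obtained from finitely or countably many pieces by identifying points, called nodes, subject to the following conditions. Each piece is a unit round $n$-sphere or a manifold $(\Omega,g)$ with $g\in\M_m^\sigma$ for some $m\geqslant2$. Each node lies on at least two pieces. The incidence graph of pieces and nodes is a tree.

For a piece $Y$, we let $\nu(Y)$ be the number of its punctures plus the number of its nodes. For a node $z$, we let $\nu(z)$ be the number of pieces containing it.
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $n\geqslant2$ and $0<\sigma<n/2$. Let $g_k\in\M_N^\sigma$ and $x_k\in\Omega_k$ be arbitrary. Then a subsequence of $(\Omega_k,g_k,x_k)$ converges in the pointed Gromov--Hausdorff topology to a nodal space, and the convergence is smooth away from the nodes. Moreover:
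\begin{enumerate}
\item[(a)] $\nu(Y)\geqslant2$ for every piece, and
\[
\sum_{Y}(\nu(Y)-2)+\sum_z(\nu(z)-2)\leqslant N-2;
\]
\item[(b)] the nodes of a spherical piece do not lie in an open hemisphere of that piece.
\end{enumerate}
\end{theorem}

In particular, the limit has at most $N$ ends. It consists of finitely many pieces together with finitely many infinite strings of unit spheres joined at antipodal points. Precompactness follows from the next estimate, whose constant depends neither on the punctures nor on the necksizes.

\begin{theorem}\label{volume}
There is $C=C(n,\sigma)$ such that for all $N$, all $g\in\M^\sigma_N$, all $x\in\Omega$ and all $r>0$,
\[
C^{-1}\min\{r^n,r\}\leqslant\vol_g B_g(x,r)\leqslant CN\min\{r^n,r\}.
\]
The factor $N$ is optimal: every $g\in\M_N^\sigma$ satisfies $\liminf_{r\to\infty}r^{-1}\vol_gB_g(x,r)\geqslant N/C$.
\end{theorem}

When the punctures stay apart we can follow each of them to the limit. This gives Theorem~\ref{thmA} at every order, together with its converse.

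\begin{theorem}\label{proper}
Let $n\geqslant2$ and $0<\sigma<n/2$, and let $g_k\in\M^\sigma_N$ have punctures at mutual distances at least $\delta_1>0$. Along a subsequence, $q_{j,k}\to q_j$, $\eps_j(g_k)\to\eps_j\in[0,\infty)$, and $U_k\to U$ smoothly away from $q_1,\dots,q_N$.
\begin{enumerate}
\item[(a)] If some $\eps_j$ is positive, then $U$ defines a metric in $\M_m^\sigma$ with $m\geqslant2$. Its punctures are exactly the $q_j$ with $\eps_j>0$, and these $\eps_j$ are its necksizes.
\item[(b)] Otherwise $U\equiv0$, or $U$ defines a unit round metric on $\Ss^n$.
\end{enumerate}
Consequently each $\mathcal Q^\sigma_{\delta_1,\delta_2}$ is sequentially compact, and every sequentially compact subset of $\M_N^\sigma$ lies in one of these sets.
\end{theorem}

\begin{remark}\label{rem}
It is suggested in \cite{AORW} that the moduli space can be compactified by adding moduli spaces with fewer punctures. For Gromov--Hausdorff limits one must also add nodal spaces: whenever a necksize tends to zero, the base points can be chosen to converge to a node. We do not determine which nodal spaces satisfying {\rm(a)} and {\rm(b)} of Theorem~\ref{main} occur as limits.
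\end{remark}

We next relate these results to earlier work. Metrics in $\M_N^\sigma$ were first constructed by Schoen \cite{Sch88} for $\sigma=1$; see \cite{AWY} for higher orders. For $\sigma=1$, Mazzeo, Pollack and Uhlenbeck \cite{MPU} described a compactification with fixed punctures, and Mazzeo and Pollack \cite{MP} described collisions in terms of connected sums with shrinking necks. These are the closest precedents for Theorem~\ref{main}. The structure theory of Korevaar and Kusner \cite{KK} for constant mean curvature surfaces is an analogue. To our knowledge, Theorem~\ref{volume} is new even for $\sigma=1$.

Jin and Xiong \cite{JX} proved upper and lower bounds at an isolated singularity for all real orders, with constants depending on the solution. Compactness for the fractional Yamabe problem is discussed in \cite[\S6.2.2]{ADORW} under a lower bound on the size of the Pohozaev invariants, and the problem of relating these invariants to the necksizes is raised there. Proposition~\ref{necksize} gives such a relation.

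The obstacle to general orders named in \cite{AORW} was the classification of two-ended metrics. This is now known by work of Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite{ADKRWY}, following K\"onig \cite{Kon} for integer orders and Jin, Liao and Xiong for $\sigma<1$. We recall it as Theorem~\ref{thmB} and use it for one purpose only, to show that the necksizes of the limit in Theorem~\ref{proper}(a) are equal to the $\eps_j$, and not just comparable to them. Theorems~\ref{main} and~\ref{volume} do not depend on it.

The argument has three parts. First, convexity of round balls gives pointwise bounds, and the integral form of \eqref{Q} shows that thin necks widen exponentially. Second, we cover $\Omega$ by $O(N)$ necks and balls, which bounds volumes from above. The lower bound comes from a stopping time argument in the space of round metrics. Third, we identify the pieces of a limit and read off the tree structure from the fact that round spheres separate $\Ss^n$.

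Section~\ref{sec:integral} contains the integral formulation, and Section~\ref{sec:poho} the analysis of necks and of the Pohozaev invariant. Section~\ref{sec:models} concerns the model metrics. We prove Theorem~\ref{volume} in Section~\ref{sec:estimates}, and Theorems~\ref{main} and~\ref{proper} in Section~\ref{sec:compact}.

\section{Integral formulation}\label{sec:integral}

In this section we rewrite \eqref{Q} as an integral equation and derive pointwise bounds. Unless another dependence is indicated, $C$ and the constants implicit in $\asymp$ depend only on $n$ and $\sigma$.

A \emph{chart} is a stereographic projection composed with a M\"obius transformation. In a chart we write $g=u^{2/\gamma}|\ud x|^2$. We let $S\subset\R^n$ be the image of $\Lambda$ with $\infty$ omitted, and we put $d(x)=\dist(x,S)$. We use two standard facts, see \cite{JLX}. Stereographic projection intertwines $P_\sigma$ with $(-\Delta)^\sigma$, and the Green function of $P_\sigma$ is a positive multiple of $|\xi-\zeta|^{-2\gamma}$, where $|\xi-\zeta|$ is the chordal distance. The integral equation has the two equivalent forms
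\begin{equation}\label{I}
U(\xi)=c\int_{\Ss^n}\frac{U(\zeta)^p}{|\xi-\zeta|^{2\gamma}}\,\ud\zeta,\qquad u(x)=c\int_{\R^n}\frac{u(y)^p}{|x-y|^{2\gamma}}\,\ud y,
\end{equation}
where $c=c(n,\sigma)$ is chosen so that $U\equiv1$ is a solution. It implies \eqref{Q}. The converse is a cutoff argument of the kind used in \cite{JX,AGHW}.

\begin{lemma}\label{representation}
Every positive solution of \eqref{Q} lies in $L^p(\Ss^n)$ and satisfies \eqref{I} on $\Omega$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $U$, on $\Lambda$ and on the test function. Put $d_0=\ud_{g_0}(\cdot,\Lambda)$. Let $\psi_s$ be a standard cutoff, equal to $0$ for $d_0\leqslant s$ and to $1$ for $d_0\geqslant2s$. The conjugate exponent $p'$ satisfies $n/p'=2\sigma+2\sigma/p$.

If $\sigma$ is an integer, test the equation with $\psi_s^m$ for an integer $m\geqslant2\sigma p'$. H\"older's inequality gives $\int U^p\psi_s^m\leqslant C(1+s^{n/p'-2\sigma})(\int U^p\psi_s^m)^{1/p}$. Thus $U\in L^1$ in all cases.

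For $\varphi\in\mathcal C^\infty(\Ss^n)$, scaling in a chart centered at each puncture gives
\[
|P_\sigma((1-\psi_s)\varphi)|\leqslant Cs^n(s+d_0)^{-n-2\sigma}.
\]
Suppose that $\int_{\{d_0<s\}}U=O(s^\beta)$ with $0\leqslant\beta\leqslant n$. Summing over dyadic annuli, we get
\begin{equation}\label{cutoff}
P_\sigma(1)\int U^p\psi_s\varphi=\int UP_\sigma\varphi+O(s^{\beta-2\sigma}).
\end{equation}
If $\beta\leqslant2\sigma$, the choice $\varphi=1$ and H\"older's inequality give $\int_{\{2s<d_0<4s\}}U=O(s^{2\sigma+\beta/p})$. So we may replace $\beta$ by $2\sigma+\beta/p$. Starting from $\beta=0$, we reach $\beta=n/p'>2\sigma$ in two steps. Now \eqref{cutoff} shows that $U\in L^p$ and that \eqref{Q} holds distributionally on all of $\Ss^n$. We conclude by applying $P_\sigma^{-1}$.
\end{proof}

The boundary of a Euclidean ball $B(a,s)$ is convex for $g$ exactly when
\begin{equation}\label{convex}
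\gamma u(x)+(x-a)\cdot\nabla u(x)\geqslant0\quad\text{for }|x-a|=s.
\end{equation}

\begin{definition}
A pair $(U,\Lambda)$, with $\Lambda$ finite and nonempty, is admissible if $U$ is a smooth positive solution of \eqref{I} on $\Omega$ and every round ball with closure in $\Omega$ has $g$-convex boundary. We allow $U$ to extend smoothly across points of $\Lambda$.
\end{definition}

The next lemma goes back to Schoen \cite{Sch91} for $\sigma=1$, and its validity at other orders is noted in \cite{AORW}. We use moving spheres in integral form \cite{CLO,Li}.

\begin{lemma}\label{convexity}
If $U$ is a smooth, positive and unbounded solution of \eqref{I} on $\Omega$, then $(U,\Lambda)$ is admissible. In particular this holds for every metric in $\M_N^\sigma$.
\end{lemma}

\begin{proof}
Choose a chart in which the given ball is $B(0,r)$, and choose $R>r$ with $\overline{B(0,R)}\cap S=\varnothing$. For $0<\lambda<R$ put $u_\lambda(x)=(\lambda/|x|)^{2\gamma}u(\lambda^2x/|x|^2)$. Inverting the exterior of $B(0,\lambda)$ in \eqref{I}, we find, for all but finitely many $x\in B(0,\lambda)$,
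\[
u_\lambda(x)-u(x)=c\int_{B(0,\lambda)}H_\lambda(x,y)\,(u_\lambda^p-u^p)(y)\,\ud y,
\]
where
\[
H_\lambda=|x-y|^{-2\gamma}-\big(|x-y|^2+\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)\big)^{-\gamma}\in(0,|x-y|^{-2\gamma}).
\]
Let $E_\lambda=\{x\in B(0,\lambda):u>u_\lambda\}$ and $m_\lambda=\sup_{B(0,\lambda)}(u-u_\lambda)_+<\infty$. The identity gives
\[
m_\lambda\leqslant C\Big(\sup_{B(0,R)}u\Big)^{p-1}|E_\lambda|^{2\sigma/n}\,m_\lambda .
\]
Hence $E_\lambda$ is empty as soon as its measure is below a threshold independent of $\lambda$.

The set of $\lambda\in(0,R)$ with $E_\lambda=\varnothing$ is therefore nonempty, and it is closed. For such a $\lambda$ we have $u\not\equiv u_\lambda$, since otherwise $U$ would be bounded. The identity then gives $u<u_\lambda$ almost everywhere in $B(0,\lambda)$, so $|E_\mu|\to0$ as $\mu\to\lambda$. Thus the set is also open, and it contains $r$. Differentiating $u\leqslant u_r$ at $|x|=r$ gives \eqref{convex}.
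\end{proof}

We call $W(x)=B(x,d(x)/2)$ a \emph{Whitney ball}.

\begin{lemma}\label{bounds}
If $(U,\Lambda)$ is admissible, then $\#\Lambda\geqslant2$, and in every chart
\[
|\nabla\log u|\leqslant2\gamma/d,\qquad u\leqslant Cd^{-\gamma},\qquad|\nabla^ju|\leqslant C_jd^{-j}u .
\]
Moreover $U\leqslant C\,\ud_{g_0}(\cdot,\Lambda)^{-\gamma}$.
\end{lemma}

\begin{proof}
For the first inequality, apply \eqref{convex} to $B(x+se,s)$ with $|e|=1$ and $s<d(x)/2$. If $\Lambda$ were one point, we could send it to infinity. Then $u$ would be constant, contradicting \eqref{I}.

Integrating the gradient bound gives
\begin{equation}\label{harnack}
\tfrac14\leqslant(u(y)/u(x))^{1/\gamma}\leqslant4\quad\text{for }y\in W(x).
\end{equation}
Restricting the integral in \eqref{I} to $W(x)$, we get $u(x)^pd(x)^{2\sigma}\leqslant Cu(x)$, which is the second inequality. Its spherical form follows by centering a stereographic projection at the given point.

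Finally, split the integral in \eqref{I} with a cutoff supported in $W(x)$. Near $x$, the $j$th derivatives of the outer part are bounded by $C_jd(x)^{-j}u(x)$, because the kernel is positive and satisfies the corresponding bound. The inner part is a Riesz potential, which gains regularity on H\"older spaces. Since $d^{2\sigma}u^{p-1}\leqslant C$, the usual bootstrap applied to $u/u(x)$ gives the third inequality.
\end{proof}

\section{Cylindrical coordinates and Pohozaev invariants}\label{sec:poho}

Here we study an admissible pair on an annulus without punctures. Fix a chart and set $v(t,\theta)=e^{\gamma t}u(e^t\theta)$ and $f=v^p$, so that $g=v^{2/\gamma}(\ud t^2+\ud\theta^2)$. With $z=(t,\theta)$ and $z'=(s,\omega)$ in $\R\times\Ss^{n-1}$, equation \eqref{I} becomes
\begin{equation}\label{cyl}
v(z)=c\int K(z,z')f(z')\,\ud z',\qquad K=\big(2\cosh(t-s)-2\theta\cdot\omega\big)^{-\gamma}.
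\end{equation}
The condition $U\in L^p$ reads $\int e^{-\gamma|t|}f<\infty$. We write $\bar v(t)$ for the mean of $v(t,\cdot)$.

An interval is \emph{free} if it contains no number $\log|a|$ with $a\in S\setminus\{0\}$. A number $t$ is \emph{$L$-free} if $[t-L,t+L]$ is free. If $t$ is $L$-free with $L\geqslant1$, then on $\{t\}\times\Ss^{n-1}$
\begin{equation}\label{cylbounds}
v\leqslant C,\qquad|\nabla\log v|\leqslant C,\qquad|\nabla_\theta\log v|\leqslant Ce^{-L}.
\end{equation}
The first two bounds follow from Lemma~\ref{bounds}. For the third, scale so that $|x|=1$. If $e\perp x$ is a unit vector and $s=(e^L-1)/2$, the ball $B(x+se,s)$ lies in $\{e^{-L}\leqslant|y|\leqslant e^L\}$, and we apply \eqref{convex} to it.

\begin{definition}
Let $I$ be a compact free interval. Let $\chi$ be a smooth nondecreasing function, equal to $0$ on the left of $I$ and to $1$ on its right. The Pohozaev invariant on $I$ is
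\[
\Po=\frac1{p+1}\int\chi'(t)\,v^{p+1}\,\ud z-\frac c2\iint K_\chi(z,z')f(z)f(z')\,\ud z\,\ud z',\qquad K_\chi=-(\chi(t)-\chi(s))\,\partial_tK .
\]
\end{definition}

This is a nonradial version of the energy in \cite[(2.6)]{ADKRWY}. The kernel $K_\chi$ is symmetric. Since $|\partial_tK|\leqslant\gamma\coth(|t-s|/2)K$, it satisfies $0\leqslant K_\chi\leqslant C_\chi K$.

To see that the double integral converges, take a compact free interval $I'$ containing $I$ in its interior. By \eqref{cyl}, the region where $t$ or $s$ lies in $I'$ contributes at most $C_\chi\int_{t\in I'}v^{p+1}$. Elsewhere $K_\chi$ vanishes unless $t$ and $s$ lie on opposite sides of $I'$, and there it is bounded by a multiple of $e^{-\gamma|t|}e^{-\gamma|s|}$.

\begin{lemma}
The number $\Po$ does not depend on $\chi$. Hence it is the same for all compact subintervals of a free interval.
\end{lemma}

\begin{proof}
Let $\psi$ be the difference of two choices of $\chi$. Put $K^\tau=(2\cosh(t-s)-2\theta\cdot\omega+\tau)^{-\gamma}$ and $v^\tau=c\int K^\tau f$, so that $v^\tau\nearrow v$ as $\tau\searrow0$. Since $\partial_tK^\tau$ is antisymmetric,
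\[
\frac c2\iint(\psi(t)-\psi(s))\,\partial_tK^\tau f(z)f(z')=\int\psi f\,\partial_tv^\tau=-\int\partial_t(\psi f)\,v^\tau .
\]
Let $\tau\to0$, using $|\partial_tK^\tau|\leqslant|\partial_tK|$ on the left. The right side tends to $-\frac1{p+1}\int\psi'v^{p+1}$, as required.
\end{proof}

\begin{lemma}\label{limits}
Let $(U_k,\Lambda_k)$ be admissible with $\#\Lambda_k\leqslant N$. Along a subsequence, $\Lambda_k\to\Lambda$ in the Hausdorff distance and $U_k\to U$ in $\mathcal C^\infty_{\rm loc}(\Ss^n\setminus\Lambda)$. Either $U\equiv0$ or $(U,\Lambda)$ is admissible. In a fixed chart, the Pohozaev invariants on a compact interval that is free for $\Lambda$ converge to that of $U$.
\end{lemma}

\begin{proof}
Lemma~\ref{bounds} gives the convergence. As $p\gamma<n$, it also shows that the functions $U_k^p$ are uniformly integrable. So they converge to $U^p$ in $L^1(\Ss^n)$, and $U$ solves \eqref{I}. Thus $U$ is zero or positive, and \eqref{convex} passes to the limit. Finally, $f_k\to f$ in $L^1(e^{-\gamma|t|}\ud z)$, and uniformly for $t$ near $I'$. The splitting used above then gives the convergence of $\Po$.
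\end{proof}

The following lemma takes the place of phase plane analysis.

\begin{lemma}\label{neck}
There are $L_0\geqslant3$ and $\eta_0>0$, depending only on $n$ and $\sigma$, with the following properties. Let $t$ be $L_0$-free, let $b=\bar v(t)$, and let $\Po$ be the invariant on $[t-1,t+1]$.
\begin{enumerate}
\item[(a)] $|\Po|\leqslant Cb^2$.
\item[(b)] If $b\leqslant\eta_0$, then $\bar v(t+1)+\bar v(t-1)\geqslant2\cosh(\gamma/2)\,b$.
\item[(c)] If $b\leqslant\eta_0$ and both numbers $\bar v(t\pm1)$ are at least $e^{-\gamma/2}b$, then $-\Po\geqslant b^2/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the given number to $0$, and suppose that it is $(L+1)$-free with $L\geqslant2$. By \eqref{cylbounds}, $v\leqslant C_Lb$ for $|t|\leqslant L$. Put
\[
A_\pm=c\int_{\{\pm s>L\}}e^{-\gamma|s|}f\,\ud z',\qquad E=e^{-L}+C'_Lb^{p-1},
\]
where $C_L'$ is a large constant depending on $L$. Since $K\geqslant4^{-\gamma}e^{-\gamma|t-s|}$, we have $A_\pm\leqslant Cb$. For $|t-s|\geqslant1$, both $K$ and $\gamma^{-1}|\partial_tK|$ equal $e^{-\gamma|t-s|}(1+O(e^{-|t-s|}))$. Fix $\chi$ with $I=[-1,1]$, and split the integrals in \eqref{cyl} and in $\Po$ using $I'=[-L,L]$. We obtain
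\[
\bar v(t)=A_+e^{\gamma t}+A_-e^{-\gamma t}+O(Eb)\quad(|t|\leqslant1),\qquad\Po=-\frac\gamma cA_+A_-+O(Eb^2),
\]
with implied constants independent of $L$. Since $b\leqslant C$, the case $L=2$ gives (a). The first formula yields
\[
\bar v(1)+\bar v(-1)=(2\cosh\gamma+O(E))b,\qquad2A_\pm\sinh\gamma=\bar v(\pm1)-e^{-\gamma}b+O(Eb).
\]
Choose first $L$ large and then $\eta_0$ small, so that $E$ is small for $b\leqslant\eta_0$. Then (b) and (c) follow, with $L_0=L+1$.
\end{proof}

We record a consequence. Suppose that the integers $i_0,\dots,i_1$ are $L_0$-free and that $\bar v(i)\leqslant\eta\leqslant\eta_0$ at each of them. Then
\begin{equation}\label{decay}
\bar v(i)\leqslant\eta\big(e^{-\gamma(i-i_0)/2}+e^{-\gamma(i_1-i)/2}\big)\quad\text{for }i_0\leqslant i\leqslant i_1 .
\end{equation}
Indeed, the left side minus the right side is nonpositive at the endpoints, and by (b) it has no positive interior maximum.

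For $q\in\Lambda$, take a chart with origin $q$, and let $\Po(U,q)$ be the invariant on a free half-line $(-\infty,T]$.

\begin{proposition}\label{necksize}
If $(U,\Lambda)$ is admissible and $q\in\Lambda$, then
\[
C^{-1}\eps(U,q)^2\leqslant-\Po(U,q)\leqslant C\eps(U,q)^2 .
\]
If $\eps(U,q)=0$, then $U$ extends to a smooth positive function across $q$.
\end{proposition}

The last assertion is due to Jin and Xiong \cite{JX}. We include a short proof.

\begin{proof}
By \eqref{cylbounds}, $\eps:=\eps(U,q)=\liminf_{t\to-\infty}\bar v(t)$. Choose $t_k\to-\infty$ with $\bar v(t_k)\to\eps$. Lemma~\ref{neck}(a) gives $|\Po|\leqslant C\eps^2$. If $0<\eps<\eta_0$, Lemma~\ref{neck}(c) applies at $t_k$ for large $k$ and gives the lower bound.

For $\eps\geqslant\eta_0$ we use an inequality which appears for radial solutions in \cite[Lemma~2.3]{ADKRWY}. Fix $\tau\in(0,1)$, and take $T$ so negative that $(-\infty,T]$ is free and $v\geqslant(1-\tau)\eps$ for $t\leqslant T$. Let $\chi_k$ be a cutoff for $[t_k-\tau,t_k+\tau]$. For $\theta\ne\omega$ and large $k$, integration by parts gives
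\[
\int_{-\infty}^TK_{\chi_k}\,\ud t=\int\chi_k'(t)K\,\ud t-(1-\chi_k(s))\,K((T,\theta),z').
\]
Integrate this against $cf(z')\,\ud\theta\,\ud z'$. The last term tends to zero by dominated convergence. Since $K_{\chi_k}\geqslant0$,
\[
c\iint K_{\chi_k}f(z)f(z')\geqslant(1-\tau)^p\eps^p\Big(\int\chi_k'v\,\ud z-o(1)\Big).
\]
On the support of $\chi_k'$ we have $v=\eps(1+O(\tau)+o(1))$. Letting $k\to\infty$ and then $\tau\to0$, we get
\[
-\Po\geqslant\Big(\frac12-\frac1{p+1}\Big)|\Ss^{n-1}|\,\eps^{p+1}\geqslant\eps^2/C .
\]

Finally let $\eps=0$, so that $\Po=0$. There are arbitrarily negative integers $i$ with $\bar v(i)\leqslant\min\{\eta_0,\bar v(i+1)\}$. For such an $i$, Lemma~\ref{neck}(c) forces $\bar v(i-1)<e^{-\gamma/2}\bar v(i)$, so $i-1$ has the same property. By induction and \eqref{cylbounds}, $u=O(|x|^{-\gamma/2})$ at the origin. If $u=O(|x|^{\beta-\gamma})$ with $0<\beta<\gamma$, then \eqref{I} gives $u=O(1+|x|^{\beta'-\gamma})$ for every $\beta'<p\beta$. After finitely many steps $u$ is bounded near the origin. By \eqref{I} it is then positive and smooth there.
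\end{proof}

\section{Spherical and Delaunay metrics}\label{sec:models}

This section collects what we need about the model solutions. By the theorem of Chen, Li and Ou \cite{CLO} and Li \cite{Li}, a smooth positive solution of \eqref{I} on all of $\Ss^n$ defines a M\"obius pullback of $g_0$.

\begin{lemma}\label{completion}
Let $(U,\Lambda)$ be admissible. The completion of $(\Omega,g)$ is obtained by filling in the points with $\eps(U,q)=0$. It is either a member of $\M^\sigma_m$ with $m\geqslant2$, or a unit round sphere in which $\Lambda$ lies in no open hemisphere.
\end{lemma}

\begin{proof}
Points with positive necksize are at infinite distance, and the others are removable by Proposition~\ref{necksize}. If some punctures remain, Lemmas~\ref{convexity} and~\ref{bounds} show that there are at least two. Otherwise the metric is round. In that case, if $\Lambda$ lay in an open hemisphere, $\Omega$ would contain a closed ball larger than a hemisphere, and its boundary would not be convex.
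\end{proof}

The rest of this section is used only for Theorem~\ref{proper}. In our normalization, the classification of two-ended metrics includes the following statement.

\begin{theoremletter}[{\cite[Theorem~1]{ADKRWY}}]\label{thmB}
There is $\eps^*>0$ with the following property. If a metric in $\M_2^\sigma$ has its punctures at $0$ and $\infty$, then $v$ is independent of $\theta$, and it is either the constant $\eps^*$ or a translate of $v_\eps$ for some $\eps\in(0,\eps^*)$. For each such $\eps$, $v_\eps$ is the unique periodic solution of \eqref{cyl} with $\min v_\eps=v_\eps(0)=\eps$. It is even and has exactly two critical points in its least period $T_\eps$, both nondegenerate. The period has a finite limit as $\eps\nearrow\eps^*$.
\end{theoremletter}

By uniqueness and Lemma~\ref{limits}, $v_\eps$ depends continuously on $\eps$ in $\mathcal C^\infty_{\rm loc}$, and so does its invariant $\Po_\eps$. Nondegeneracy of the critical points makes $T_\eps$ continuous too.

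We shall also use a theorem of Sullivan \cite{Sul}: near each of its points, a real analytic set is homeomorphic to a cone, with vertex at that point, over a compact polyhedron of even Euler characteristic.

\begin{lemma}\label{level}
The function $\eps\mapsto\Po_\eps$ is not constant on any interval.
\end{lemma}

\begin{proof}
Suppose that a level set $E$ contains an interval. Let $\eps_0$ be the left endpoint of the component of $E$ containing that interval. By Proposition~\ref{necksize}, $\eps_0>0$. We claim that near $\eps_0$ the set $E$ is homeomorphic to a real analytic set.

For functions of $t$, equation \eqref{cyl} reads $v=k*v^p$. By \cite[(2.2)]{ADKRWY}, the Fourier transform of $k$ is
\[
\kappa(\xi)=C\,\frac{\Gamma(\frac{\gamma+i\xi}2)\,\Gamma(\frac{\gamma-i\xi}2)}{\Gamma(\frac{p\gamma+i\xi}2)\,\Gamma(\frac{p\gamma-i\xi}2)} .
\]
This function is holomorphic for $|\arg\xi|<\pi/4$, and it is $O((1+|\xi|)^{-2\sigma})$ there by Stirling's formula.

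Let $\mathcal A\subset\mathcal C^2$ be the Banach algebra of even functions in $H^3(\R/\mathbb Z)$. Let $\mathcal K_T$ multiply the $j$th Fourier coefficient by $\kappa(\xi_j)$, where $\xi_j=2\pi|j|/T$. The operators $\mathcal K_T$ are compact on $\mathcal A$ and depend analytically on $T>0$. The map $w\mapsto w^p$ is analytic on the positive elements of $\mathcal A$, and $v(t)=w(t/T)$ solves \eqref{cyl} exactly when $w=\mathcal K_Tw^p$.

For such a solution, average $\Po$ over the translates of $\chi$ through one period. We have $\int_\R(\chi(t-a)-\chi(s-a))\,\ud a=t-s$, and the Fourier transform of $tk'(t)$ is $-\kappa-\xi\kappa'$. Hence
\[
\Po=-|\Ss^{n-1}|\sum_{j\in\mathbb Z}\Big(\frac\sigma n\kappa(\xi_j)+\frac12\xi_j\kappa'(\xi_j)\Big)\,\widehat{w^p}(j)^2 .
\]
The right side is analytic in $(w,T)$. The derivative of $w-\mathcal K_Tw^p$ is Fredholm. By Lyapunov--Schmidt reduction, the solutions with $\Po=\Po_{\eps_0}$ therefore form, locally, a finite-dimensional real analytic set.

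A solution close to $(v_{\eps_0}(T_{\eps_0}\cdot),T_{\eps_0})$ has exactly two critical points in $\R/\mathbb Z$, with its minimum at $0$. By Theorem~\ref{thmB} it equals $(v_\eps(T_\eps\cdot),T_\eps)$ with $\eps=w(0)$. This proves the claim.

By Sullivan's theorem, a neighborhood of $\eps_0$ in $E$ is a cone over a polyhedron of even Euler characteristic. Being connected, this neighborhood is an interval with endpoint $\eps_0$. So the polyhedron is a single point, a contradiction.
\end{proof}

\section{Uniform estimates}\label{sec:estimates}

In this section we prove Theorem~\ref{volume}. Let $g\in\M_N^\sigma$, and choose a chart sending one puncture to infinity. Then $\Omega=\R^n\setminus S$ with $S\neq\varnothing$. We measure the local size of $g$ by
\[
\rho=d\,u^{1/\gamma},
\]
which is unchanged under similarities of $\R^n$. By Lemma~\ref{bounds}, $\rho\leqslant C$, and $\rho$ is $3$-Lipschitz for $g$. By \eqref{harnack}, $\rho\asymp\rho(x)$ on $W(x)$, and
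\begin{equation}\label{whitney}
B_g(x,\rho(x)/8)\subset W(x),\qquad\diam_gW(x)\leqslant C\rho(x),\qquad\vol_gW(x)\leqslant C\rho(x)^n .
\end{equation}

A \emph{neck} centered at $a\in S$ is a union of shells $\{e^i\leqslant|x-a|\leqslant e^{i+1}\}$, where $i$ runs over an interval of integers that are $L_0$-free for the origin $a$.

\begin{lemma}\label{cover}
The set $\Omega$ is covered by at most $2N$ necks and at most $CN$ Whitney balls.
\end{lemma}

\begin{proof}
Call a nonempty set $A\subset S$ a cluster if $\diam A<\dist(A,S\setminus A)$, with $\dist(S,\varnothing)=\infty$. Two clusters are nested or disjoint, so there are at most $2N$ of them. To each we assign the neck centered at one of its points and indexed by the integers $i$ with
\[
\diam A<e^{i-L_0},\qquad e^{i+L_0}<\dist(A,S\setminus A).
\]

We use the farthest-point ordering familiar from computational geometry. Choose any $a_1\in S$ and put $r_1=\infty$. Let $a_j$ be a point of $S$ farthest from $\{a_1,\dots,a_{j-1}\}$, at distance $r_j$. Then $|a_i-a_j|\geqslant\min\{r_i,r_j\}$ for $i\neq j$. Also, for every $r>0$, each point of $S$ is within $r$ of some $a_j$ with $r_j\geqslant r$. For a large number $M$, each of the sets
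\[
V_j=\{x:\ |x-a_j|\leqslant M^2r_j,\ d(x)\geqslant r_j/M^2\},\qquad j\geqslant2,
\]
is covered by $C_M$ Whitney balls.

Suppose that $x\in\Omega$ lies in no $V_j$, and write $d=d(x)$. If $|x-a_j|\leqslant Md$ and $r_j\geqslant d/M$, then $r_j>M^2d$. Hence there is at most one such $a_j$. Every point of $A=S\cap B(x,(M-1)d)$ is within $d/M$ of it, and $A$ contains a point of $S$ nearest to $x$. Thus
\[
\diam A\leqslant2d/M,\qquad d\leqslant|x-a|\leqslant2d\ \text{ for }a\in A,\qquad\dist(A,S\setminus A)\geqslant(M-3)d .
\]
If $M$ is large in terms of $L_0$, then $A$ is a cluster and $x$ lies in its neck.
\end{proof}

We first control the region where $g$ is thin.

\begin{proposition}\label{thin}
For $x\in\Omega$, $r\geqslant1$ and $\eta>0$, the set $B_g(x,r)\cap\{\rho\leqslant\eta\}$ is covered by at most $CNr$ sets, each of $g$-diameter at most $C\eta$ and $g$-volume at most $C\eta^n$.
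\end{proposition}

\begin{proof}
By \eqref{whitney}, a Whitney ball meeting $\{\rho\leqslant\eta\}$ is a set of the required size. So it suffices to use at most $Cr$ sets in each neck of Lemma~\ref{cover}.

Take the center of the neck as origin and put $b_i=\bar v(i)$. On the $i$th shell $\rho\asymp b_i^{1/\gamma}$, and $g$ is comparable to $b_i^{2/\gamma}(\ud t^2+\ud\theta^2)$. The ball $B_g(x,r)$ is connected and relatively compact, so the shells meeting it are indexed by a finite interval $J$. A path of length less than $2r$ crosses all of them except possibly the first and the last. Hence $\sum_{i\in J}b_i^{1/\gamma}\leqslant Cr$.

It follows that $b_i>\eta_0$ for at most $Cr$ indices in $J$. Each of the corresponding shells that meets $\{\rho\leqslant\eta\}$ has the required size. The other indices form at most $Cr$ intervals, on each of which $b_i$ is convex by Lemma~\ref{neck}(b). In such an interval, the indices with $b_i\leqslant C\eta^\gamma$ form a subinterval. Summing the geometric series in \eqref{decay}, we see that the union of the corresponding shells has diameter at most $C\eta$ and volume at most $C\eta^n$.
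\end{proof}

Next we show that $g$ does not collapse. The constant is independent of $N$, because the proof uses only completeness and \eqref{I}. Step~2 is modelled on the trace inequality of Adams \cite{Ada}, and Step~3 uses Hedberg's pointwise estimate \cite{Hed}.

\begin{proposition}\label{noncollapse}
There is $\delta=\delta(n,\sigma)>0$ such that $\vol_gB_g(x,r)\geqslant(\delta r)^n$ for all $x\in\Omega$ and $r\leqslant1$.
\end{proposition}

\begin{proof}
Put $B=B_g(x,r)$ and $\ell=(\vol_gB)^{1/n}$, and suppose that $\ell<\delta r$. We shall choose a large number $M$ and then a small $\delta$. The constants $C$ depend on neither. By completeness, $\Psi=(r-\ud_g(x,\cdot))_+$ has compact support in $\Omega$, so it is Lipschitz on $\Ss^n$.

Let $\mathcal R$ be the set of M\"obius pullbacks $h=\lambda^2g_0$ of $g_0$. Write $g=U_h^{2/\gamma}h$, let $m(h)$ be the mean of $\Psi$ with respect to $h$, and put
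\[
\Phi(h)=\int U_h^p\,\ud v_h=\int\lambda^\gamma U^p\,\ud v_{g_0},\qquad\Theta(h)=\ell^{-\gamma}\Phi(h),\qquad e(h)=\int|\nabla\Psi|_h\,\ud v_h .
\]
Since \eqref{I} holds with any $h\in\mathcal R$ as background metric, we have
\[
U_h\geqslant\Phi(h)/C,\qquad\int U_h\,\ud v_h=\Phi(h).
\]
Also $\int_BU_h^{n/\gamma}\,\ud v_h=\ell^n$ and $|\nabla\Psi|_h\leqslant U_h^{1/\gamma}\mathbf 1_B$. In particular $\|\nabla\Psi\|_{L^n(h)}\leqslant\ell$.

Let $\mathcal R'=\{h\in\mathcal R:m(h)\geqslant r/2\}$. For $h\in\mathcal R'$, the set $B$ carries at least half of the $h$-volume, so $\Theta(h)\leqslant C$. Split $B$ according to whether $U_h\leqslant\ell^\gamma\Theta^{1/2}$. The inequalities of Chebyshev and H\"older give $e(h)\leqslant C\ell(\Theta^{1/(2\gamma)}+\Theta^{(n-1)/(2n)})$. With $\alpha=\min\{\frac1{4\gamma},\frac18\}$, we conclude that
\begin{equation}\label{small}
\Theta(h)\leqslant C,\qquad e(h)\leqslant C\ell\,\Theta(h)^{2\alpha}\qquad\text{for }h\in\mathcal R'.
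\end{equation}
For $y\in\Ss^n$ and $0<s\leqslant1$, dilation by $1/s$ at $y$ gives the metric $\lambda_{y,s}^2g_0\in\mathcal R$, where
\[
\lambda_{y,s}(\xi)=\frac{4s}{4s^2+(1-s^2)|\xi-y|^2}\asymp\frac s{(s+|\xi-y|)^2}.
\]

\noindent{\bf Step 1.} There is $h_0\in\mathcal R'$ such that, with $D=M\ell\,\Theta(h_0)^\alpha$, every $h\in\mathcal R$ satisfies
\begin{equation}\label{pick}
m(h)\geqslant m(h_0)-D\quad\Longrightarrow\quad h\in\mathcal R'\ \text{ and }\ \Phi(h)\leqslant C\Phi(h_0).
\end{equation}

The function $F=m+M\ell\,\Theta^\alpha$ has a finite supremum $F^*$ on $\mathcal R'$. For $h=\lambda_{x,s}^2g_0$ we have $\Theta(h)\geqslant s^\gamma\Theta(g_0)$, and $m(h)=r-O(s)$ with a constant depending on $g$. Since $\alpha\gamma<1$, small values of $s$ show that $F^*>r$.

Choose $h_0\in\mathcal R'$ with $F(h_0)\geqslant(F^*+r)/2$. As $m\leqslant r$, we get $F^*-F(h_0)\leqslant F(h_0)-r\leqslant D$ and $m(h_0)\geqslant r-D$. By \eqref{small}, $D\leqslant CM\delta r\leqslant r/4$ if $\delta$ is small in terms of $M$. So $m(h)\geqslant m(h_0)-D$ implies $h\in\mathcal R'$ and
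\[
M\ell\,\Theta(h)^\alpha\leqslant F^*-m(h)\leqslant3D .
\]
This proves \eqref{pick}. After a M\"obius transformation we may assume that $h_0=g_0$. Write $\Phi_0=\Phi(g_0)$ and $\Theta_0=\Theta(g_0)$, and let $\mu$ be the probability measure $\Phi_0^{-1}U^p\,\ud v_{g_0}$.

\smallskip
\noindent{\bf Step 2.} There is a closed set $G\subset B$ with $\mu(G)\geqslant1/2$ such that $\mu(B_{g_0}(y,s))\leqslant Cs^\gamma$ for all $y\in G$ and $s>0$.

Put $h_{y,j}=\lambda_{y,2^{-j}}^2g_0$, and define
\[
G_j=\{y:\ m(h_{y,i})\geqslant m(g_0)-D\text{ for }0\leqslant i\leqslant j\},\qquad G=\bigcap_jG_j .
\]
Then $G_0=\Ss^n$. Since $m(h_{y,j})\to\Psi(y)$, we have $G\subset B$. By \eqref{pick} and the formula for $\Phi$,
\begin{equation}\label{frostman}
\mu(B_{g_0}(y,s))\leqslant Cs^\gamma\quad\text{for }y\in G_j,\ s\geqslant2^{-j}.
\end{equation}
It remains to estimate $\mu(G)$. Let
\[
I_j=\int_{G_j}e(h_{y,j})\,\ud\mu(y)=\int|\nabla\Psi|\,w_j\,\ud v_{g_0},\qquad w_j(\xi)=\int_{G_j}\lambda_{y,2^{-j}}(\xi)^{n-1}\,\ud\mu(y).
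\]
By \eqref{frostman}, $\mu(G_j\cap B_{g_0}(\xi,s))\leqslant Cs^\gamma$ for every $\xi$ and every $s\geqslant2^{-j}$. As $\gamma<2(n-1)$, a dyadic sum gives $w_j\leqslant C2^{j(n-1-\gamma)}$. Fubini's theorem gives $\int w_j\leqslant C(j+1)2^{-j}$. Therefore $\|w_j\|_{L^{n/(n-1)}}\leqslant C(j+1)2^{-j\gamma/n}$, and
\[
I_j\leqslant C\ell\,(j+1)2^{-j\gamma/n}.
\]
On the other hand, \eqref{small} and \eqref{pick} give $I_j\leqslant C\ell\,\Theta_0^{2\alpha}$. Taking the geometric mean of these two bounds and summing, we get $\sum_jI_j\leqslant C\ell\,\Theta_0^\alpha=CD/M$.

The metrics $h_{y,j}$ and $h_{y,j+1}$ are uniformly equivalent. So the Poincar\'e inequality on the unit sphere gives $|m(h_{y,j+1})-m(h_{y,j})|\leqslant Ce(h_{y,j})$. If $y\in G_j\setminus G_{j+1}$, it follows that $D\leqslant C\sum_{i\leqslant j}e(h_{y,i})$. Integrating, we find
\[
D\,\mu(\Ss^n\setminus G)\leqslant C\sum_iI_i\leqslant CD/M .
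\]
We now fix $M$ so large that $\mu(G)\geqslant1/2$.

\smallskip
\noindent{\bf Step 3.} If $\delta$ is small, then $\mu(G)<1/2$.

Let $\varphi=U^p$, and let $\varphi^*$ be its Hardy--Littlewood maximal function. For $y\in G$ and $s>0$, split \eqref{I} at distance $s$ from $y$ and use Step~2 on the outer part. This gives
\[
U(y)\leqslant C\big(s^{2\sigma}\varphi^*(y)+\Phi_0s^{-\gamma}\big).
\]
Since $2\sigma+\gamma=p\gamma$, optimizing in $s$ yields $\varphi\leqslant C\Phi_0^{p-1}\varphi^*$ on $G$. By the weak type $(1,1)$ inequality,
\[
|\{y\in G:\varphi(y)>\tau\}|\leqslant C\min\{1,\Phi_0^p/\tau\}.
\]
Moreover $\int_G\varphi^{1+1/p}\leqslant\ell^n\leqslant1$, and $\Phi_0\leqslant C\delta^\gamma<1$ by \eqref{small}. With $T=\Phi_0^{-p^2}$ we obtain
\[
\Phi_0\,\mu(G)=\int_G\varphi\leqslant C\int_0^T\min\{1,\Phi_0^p/\tau\}\,\ud\tau+T^{-1/p}\leqslant C\Phi_0^p(1+|\log\Phi_0|).
\]
Since $p>1$, this proves Step~3, which contradicts Step~2.
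\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
For $r\geqslant1$, the upper bound is Proposition~\ref{thin} with $\eta=\sup\rho\leqslant C$. Let $r<1$. If $r\leqslant\rho(x)/8$, it follows from \eqref{harnack} and \eqref{whitney}. Otherwise $\rho\leqslant11r$ on $B_g(x,r)$, and we apply Proposition~\ref{thin} with radius $1$ and $\eta=11r$.

For $r\leqslant1$, the lower bound is Proposition~\ref{noncollapse}. For $r\geqslant1$, apply that proposition to disjoint balls of radius $1/2$ centered along a minimizing ray from $x$. There is such a ray going out each end, and balls far out in different ends are disjoint. This gives the last assertion.
\end{proof}

\section{Compactness results}\label{sec:compact}

We now prove the two compactness theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $X_k=(\Omega_k,\ud_{g_k})$, and define $\rho_k$ as in Section~\ref{sec:estimates}. We pass to subsequences freely.

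\smallskip
\noindent{\bf Step 1.} There is a limit $X$, and the thin regions converge to a locally finite set.

By Theorem~\ref{volume}, a $\tau$-separated subset of $B_{g_k}(x_k,r)$ has at most $CN(r+1)\tau^{-n}$ points for $\tau\leqslant1$. Gromov's compactness criterion \cite[\S6]{Gro} gives a pointed limit $(X,x_\infty)$, which is a proper, unbounded geodesic space. We realize the convergence as Hausdorff convergence on bounded sets in a common proper metric space.

The functions $\rho_k$ converge to a $3$-Lipschitz function $\rho$ on $X$. Let $Z=\{\rho=0\}$. Proposition~\ref{thin}, applied with arbitrarily small $\eta$, shows that $Z\cap B(x_\infty,r)$ has at most $CNr$ points for $r\geqslant1$.

\smallskip
\noindent{\bf Step 2.} Each component $O$ of $X\setminus Z$ comes from an admissible pair.

There are countably many components, so a diagonal argument lets us treat them one at a time. Choose $y\in O$ and $y_k\in X_k$ with $y_k\to y$. Compose the $k$th chart with a similarity so that $y_k=0$ and $d_k(0)=1$. Then $u_k(0)\to\rho(y)^\gamma>0$. Lemma~\ref{limits} gives an admissible limit, with metric $g_O$ on $\Omega_O=\Ss^n\setminus\Lambda_O$. Every point of $\Lambda_O$ is a limit of punctures, and $\infty\in\Lambda_O$.

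The inclusions $\iota_k$ of compact subsets of $\Omega_O$ into $X_k$ converge to a $1$-Lipschitz map $\iota:\Omega_O\to X$. The function $\rho\circ\iota$ is the function $d\,u^{1/\gamma}$ of the limit, so $\iota$ takes values in $O$. By \eqref{whitney} and smooth convergence on Whitney balls, $\iota$ is injective, and it maps the ball of radius $\rho(\iota(w))/20$ about any $w$ isometrically onto the corresponding ball of $X$. Hence its image is open and closed in $X\setminus Z$, and so it equals $O$. This also shows that the convergence is smooth on $O$.

Let $Y$ be the completion of $(\Omega_O,g_O)$. By Lemma~\ref{completion}, it is a piece of one of the two allowed types. The map $\iota$ extends to $Y$. It sends the filled-in points to $Z$, because $d\,u^{1/\gamma}$ tends to zero at a removable point, whether finite or infinite.

We shall use the following separation property. Let $\Sigma\subset\Omega_O$ be a round $(n-1)$-sphere, and let $E\subset X\setminus\iota(\Sigma)$ be compact and connected. Then, for some $\tau>0$ and all large $k$,
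\begin{equation}\label{separate}
\text{all points of $X_k$ within distance $\tau$ of $E$ lie on the same side of $\iota_k(\Sigma)$.}
\end{equation}
To see this, take $10\tau=\dist(E,\iota(\Sigma))$. Any two points of $E$ are joined by a $\tau$-chain in $E$. Approximate the chain in $X_k$ and join consecutive points by minimizing geodesics. The resulting path misses $\iota_k(\Sigma)$.

\smallskip
\noindent{\bf Step 3.} The space $X$ is a nodal space whose set of nodes is $Z$.

Form a graph whose vertices are the pieces and the points of $Z$, with one edge from $Y$ to $\iota(q)$ for each filled-in point $q\in Y$. A minimizing geodesic of $X$ meets $Z$ finitely often. Each remaining arc lies in one component $O$ and has finite length, so it extends to a path in the corresponding piece. Therefore the graph is connected, and $X$ is the length space obtained by gluing the pieces along $Z$.

Suppose that a cycle, possibly of length two, leaves $Y$ through $q$ and returns through $q'\neq q$. Let $\Sigma$ be a small sphere around $q$. The cycle gives a path in $X\setminus\iota(\Sigma)$ between points of $O$ on opposite sides of $\Sigma$. This contradicts \eqref{separate}, so the graph is a tree.

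It remains to show that each $z=\iota(q)\in Z$ lies on a second piece. Take a round ball $D$ around $q$, of diameter less than $1$ in $Y$, with $\overline D\cap\Lambda_O=\{q\}$. For large $k$ the ball $D$ contains a puncture of $g_k$. By completeness, there is a $g_k$-geodesic of length $1$ in $\overline D$, starting on $\partial D$, along which the distance to $\partial D$ equals arclength. A limit of these is a geodesic of $X$ that enters $\iota(D)$ and reaches distance $1$ from $\iota(\partial D)$ without returning to it. It must therefore leave $\iota(D)$ through $z$, into another piece.

Thus $\nu(Y)=\#\Lambda_O$, which is at least $2$ by Lemma~\ref{bounds}. Assertion (b) now follows from Lemma~\ref{completion}.

\smallskip
\noindent{\bf Step 4.} The inequality in (a) holds.

Let $\mathcal Y$ be a finite family of pieces with connected union. Call a puncture or node of a member of $\mathcal Y$ \emph{outer} if it is not a node shared by two members. Around each outer point $q$ choose small concentric round balls $D_q\Subset D_q'$ in its piece.

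Remove from the union of $\mathcal Y$ the ball $D'_q$ and the balls $D_{q'}$ with $q'\neq q$. The remaining set is compact and connected, and it misses $\partial D_q$. It contains $\partial D_q'$ and all the other spheres $\partial D_{q'}$. By \eqref{separate}, for large $k$ the copies of these other spheres in $X_k$ lie outside the copy of $\overline{D_q}$. This holds for every $q$, so the copies of the balls $D_q$ are pairwise disjoint. Each contains a puncture of $g_k$. Hence there are at most $N$ outer points.

Let $\nu_{\mathcal Y}(z)$ be the number of members of $\mathcal Y$ containing $z$. A finite tree has one more vertex than it has edges, so
\[
\sum_{Y\in\mathcal Y}(\nu(Y)-2)+\sum_{\nu_{\mathcal Y}(z)\geqslant2}(\nu_{\mathcal Y}(z)-2)=\#\{\text{outer points}\}-2\leqslant N-2 .
\]
All terms on the left are nonnegative. Exhausting $X$ by such families proves (a), and with it the theorem.
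\end{proof}

At the $j$th puncture, $\liminf\rho_k=\eps_j(g_k)^{1/\gamma}$. So if $\eps_j(g_k)\to0$, we can choose $x_k$ with $\rho_k(x_k)\to0$, and then $x_\infty\in Z$. This justifies Remark~\ref{rem}.

\begin{proof}[Proof of Theorem~\ref{proper}]
The necksizes are bounded by Lemma~\ref{bounds}. So Lemma~\ref{limits} gives a subsequence along which the punctures, the necksizes and the conformal factors converge. By Lemma~\ref{completion}, assertions (a) and (b) follow once we show that $\eps_j=\eps(U,q_j)$ for each $j$.

Fix $j$. After rotations tending to the identity, we may assume that $q_{j,k}=q_j$ is the origin of a fixed chart. Since the punctures stay apart, one half-line $(-\infty,T]$ is free for all large $k$. By Lemma~\ref{limits}, $\Po(U_k,q_j)\to\Po:=\Po(U,q_j)$, where $\Po=0$ if $U\equiv0$.

\smallskip
\noindent{\bf Step 1.} We have $\eps_j\asymp\eps(U,q_j)$.

By Proposition~\ref{necksize}, both numbers are comparable to $|\Po|^{1/2}$. In particular they vanish together, and we may now assume that $\Po<0$.

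\smallskip
\noindent{\bf Step 2.} We have $\eps_j=\eps(U,q_j)$.

Put $U_\infty=U$, and allow $k=\infty$ below. By Lemma~\ref{neck}(a), $\bar v_k(t)$ has a positive lower bound for $t\leqslant T-L_0$, uniformly for large $k$. The set
\[
E=\{\eps\in(0,\eps^*):\Po_\eps=\Po\}\cup\{\eps^*\}
\]
is compact, and it has empty interior by Lemma~\ref{level}. By Theorem~\ref{thmB}, the periods $T_\eps$ with $\eps\in E\setminus\{\eps^*\}$ are bounded by some $T^*>0$. Define the continuous functions
\[
m_k(t)=\min_{[t-T^*,t]}\bar v_k,\qquad\text{so that}\qquad\liminf_{t\to-\infty}m_k(t)=\eps(U_k,q_j).
\]

Let $k_i\to\infty$ and $t_i\to-\infty$. By Lemma~\ref{limits}, a subsequence of $v_{k_i}(\cdot+t_i,\cdot)$ converges to a solution on the whole cylinder. This solution is bounded away from zero and has invariant $\Po$. By Theorem~\ref{thmB}, its minimum over $[-T^*,0]$ belongs to $E$. Hence $\dist(m_k(t),E)\to0$ as $k\to\infty$ and $t\to-\infty$.

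Fix $a\notin E$. There is then a $t_0$ such that $m_k-a$ has no zero on $(-\infty,t_0]$ for all large $k$, including $k=\infty$. Since $m_k(t_0)\to m_\infty(t_0)$, these functions all have the same sign for large $k$. So $a$ cannot lie strictly between $\eps_j$ and $\eps(U,q_j)$. The complement of $E$ is dense, and Step~2 follows.

\smallskip
If $g_k\in\mathcal Q^\sigma_{\delta_1,\delta_2}$, then (a) places the limit in the same set, which is therefore sequentially compact. Assertion (a) also shows that the necksizes are sequentially continuous on $\M_N^\sigma$. They are positive by Proposition~\ref{necksize}. Hence they, like the distances between the punctures, are bounded below on every sequentially compact subset.
\end{proof}

\end{document}
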